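\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}

\title{Bounded Degree Steiner Trees with Additive Violation Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a graph with edge costs, a set $T$ of terminals, and an integer bound $b_v$ for each node $v$, the \emph{bounded degree Steiner tree problem} asks for a cheapest tree that contains $T$ and respects the bounds. We prove that every solution of the cut relaxation of this problem can be rounded in polynomial time to a Steiner tree that costs at most $2-2/|T|$ times as much and has degree at most $b_v+2$ at every node $v$. This improves the bound $b_v+3$ obtained by Lau and Singh in 2008. Relative to the relaxation, neither the cost factor nor the additive term can be lowered. More generally, if the terminals are to be $k$-edge-connected, edges may be bought repeatedly, and all bounds are at least $k$, we obtain the same cost factor with degrees at most $b_v+k+1$. The previous guarantee with cost factor two was $\min\{b_v+3k,\,2b_v+2\}$.
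\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be an undirected graph without loops, and let $T\subseteq V$ be a set of $\tau\ge2$ \emph{terminals}. A \emph{Steiner tree} is a tree in $G$ that contains all terminals. We write $\delta(S)$ for the set of edges with exactly one end in $S\subseteq V$, abbreviate $\delta(\{v\})$ by $\delta(v)$, and say that $S$ \emph{separates} $T$ if both $S$ and $V\setminus S$ contain a terminal. For a vector $x$ and a set $A$ of indices, $x(A)$ is the sum of the components indexed by $A$, and $\chi(A)$ is the incidence vector of $A$.

Given nonnegative rational costs $c_e$ ($e\in E$) and positive integers $b_v$ ($v\in V$), the \emph{bounded degree Steiner tree problem} is to find a cheapest Steiner tree in which every node $v$ has degree at most $b_v$. Its \emph{cut relaxation} is to minimize $cx$ over the polytope $P_1$, where
\[
P_k=\big\{x\in\R_{\ge0}^E:\ x(\delta(S))\ge k\text{ for all $S$ separating $T$},\ \ x(\delta(v))\le b_v\text{ for all }v\in V\big\}
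\]
for a positive integer $k$. We call $f\in\Z_{\ge0}^E$ a \emph{$k$-network} if $f(\delta(S))\ge k$ holds for all $S$ separating $T$. This means that $f_e$ copies of each edge $e$ provide $k$ edge-disjoint paths between any two terminals. The integral points of $P_k$ are the $k$-networks that respect the degree bounds.

The Hamiltonian path problem is a special case, so it is NP-hard even to decide whether the bounds can be met. One therefore looks for algorithms that approximate the cost and exceed the bounds only slightly. Without costs, F\"urer and Raghavachari~\cite{FR} showed that the least possible maximum degree of a Steiner tree can be attained up to one. For spanning trees ($T=V$) with costs, Goemans~\cite{Goemans} obtained degrees at most $b_v+2$ at no loss in cost, and Singh and Lau~\cite{SL} lowered this to $b_v+1$.

In the presence of both costs and non-terminals, the main tool has been Jain's iterative rounding~\cite{Jain} of the cut relaxation, which loses a factor of two in the cost. With this factor, Lau, Naor, Salavatipour, and Singh~\cite{LNSS} achieved degrees at most $2b_v+3$, and Louis and Vishnoi~\cite{LV} achieved $2b_v+2$. Lau and Singh~\cite{LS} gave the additive guarantee $b_v+3$, which holds even for Steiner forests. Lau and Zhou~\cite{LZ} unified these results by proving the bound $\min\{b_v+3k,\,2b_v+2\}$ for arbitrary pairwise edge-connectivity requirements of at most $k$. To our knowledge, $b_v+3$ has remained the best guarantee for Steiner trees, whereas the known gap examples for the relaxation only force $b_v+2$. Whether $b_v+2$ can be reached is left open in~\cite{LS,LZ}, for trees as well as for forests. We settle this question for trees.

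Our results can be summarized as follows.
\begin{description}
\item[Main Result I.] Every rational $x\in P_1$ can be rounded in polynomial time to a Steiner tree of cost at most $(2-2/\tau)\,cx$ with degrees at most $b_v+2$ (Theorem~\ref{thm:main}). Each of the two guarantees is best possible for the cut relaxation, even if the other one is abandoned (Proposition~\ref{prop:tight}).
\item[Main Result II.] If $b_v\ge k$ holds for all $v$, then every rational $x\in P_k$ can be rounded to a $k$-network of cost at most $(2-2/\tau)\,cx$ with degrees at most $b_v+k+1$ (Theorem~\ref{thm:main}). This is smaller than both $b_v+3k$ and $2b_v+2$.
\end{description}
The hypothesis $b_v\ge k$ holds automatically at the terminals if $P_k\neq\varnothing$. In particular, it is no restriction if all nodes have the same bound.

We do not round the cut relaxation directly. We first convert $x$ into a fractional spanning tree whose ``edges'' are paths in $G$. The apparent obstacle is that one path may pass through many nodes, so that one variable may occur in many degree constraints. However, in the case $k=1$, a node needs no attention as long as the paths through it have total weight less than one. When that weight reaches one, cutting these paths at the node produces a fractional spanning tree on one more node, of the same cost. Hence the constraints at inner nodes of paths never enter the count of tight constraints, and the counting argument for spanning trees applies.

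Section~\ref{sec:paths} introduces path systems and the operation just described. In Section~\ref{sec:start} we construct a suitable path system from a point in $P_k$. Section~\ref{sec:vertices} deals with the vertices of the polytope associated with a path system, and Section~\ref{sec:rounding} contains the algorithm. The matching lower bounds are given in Section~\ref{sec:tight}, and Section~\ref{sec:conclusion} lists what remains open.

\section{Path systems and promotion}
\label{sec:paths}

\begin{definition}
A \emph{path system} is a pair $(R,\cP)$ with $T\subseteq R\subseteq V$, where $\cP$ is a finite family of simple paths in $G$, each of which has two distinct ends in $R$ and no inner node in $R$. The nodes in $R$ are called \emph{junctions}. A path may occur in $\cP$ several times, and its occurrences count as different members. The \emph{length} of the system is the sum of the numbers of edges of its members.
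\end{definition}

For $S\subseteq R$ we denote by $\cP[S]$ the members with both ends in $S$, and by $\cP(S)$ those with exactly one end in $S$. For $v\in V$, let $\cP_v$ consist of the members that contain $v$. A weight vector $z\in\R^{\cP}_{\ge0}$ is mapped to the edges of $G$ by
\[
\pi(z)=\sum_{P\in\cP}z_P\,\chi(E(P))\in\R^E .
\]
A member that contains a junction ends there, and a member that contains any other node passes through it. Thus we have
\begin{equation}\label{eq:degree}
\pi(z)(\delta(v))=
\begin{cases}
z(\cP_v)&\text{if }v\in R,\\
2z(\cP_v)&\text{if }v\in V\setminus R.
\end{cases}
\end{equation}

\emph{Promoting} a node $v\in V\setminus R$ means passing to the path system $(R',\cP')$ with $R'=R\cup\{v\}$ in which every $P\in\cP_v$ is replaced by its two \emph{halves}, the subpaths from $v$ to the two ends of $P$. A weight vector $z$ is turned into the vector $z'$ that assigns $z_P$ to both halves of $P$ and agrees with $z$ on all other members. Every edge of $P$, and every node of $P$ other than $v$, lies on exactly one half. This gives the following.

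\begin{remark}\label{rem:promotion}
Promoting $v$ preserves the length of the system, and we have $\pi(z')=\pi(z)$ and $z'(\cP'_v)=2z(\cP_v)$. Every node $u\ne v$ satisfies $|\cP'_u|=|\cP_u|$ and $z'(\cP'_u)=z(\cP_u)$.
\end{remark}

\begin{lemma}\label{lem:promotion}
If $v$ is promoted, then for all $z\in\R_{\ge0}^{\cP}$ and $S\subseteq R$ the following hold:
\begin{enumerate}
\item $z'(\cP'(S))\ge z(\cP(S))$ and $z'(\cP'(S\cup\{v\}))\ge z(\cP(S))$.
\item $z'(\cP'[S])\le z(\cP[S])$.
\item $z'(\cP'[S\cup\{v\}])\le z(\cP[S])+z(\cP_v)$, with equality for $S=R$.
\end{enumerate}
\end{lemma}

\begin{proof}
A member outside $\cP_v$ contributes equally to both sides of each relation. Consider $P\in\cP_v$. If exactly one end of $P$ is in $S$, then one of its halves belongs to $\cP'(S)$ and the other one to $\cP'(S\cup\{v\})$. This gives Part~(1). No half of $P$ belongs to $\cP'[S]$, which gives Part~(2). Finally, the number of halves of $P$ in $\cP'[S\cup\{v\}]$ equals the number of ends of $P$ in $S$. This number is two for $P\in\cP[S]$ and at most one otherwise, which gives Part~(3).
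\end{proof}

We fix $k$ from now on, and let $B(R,\cP)$ be the set of all $z\in[0,1]^{\cP}$ with
\begin{equation}\label{eq:B}
z(\cP)=k(|R|-1)\qquad\text{and}\qquad z(\cP[S])\le k(|S|-1)\quad\text{for all }\varnothing\ne S\subseteq R .
\end{equation}
For $k=1$ this is the spanning tree polytope of the multigraph on $R$ that has, for each member of $\cP$, an edge joining its ends.

\begin{proposition}\label{prop:promotion}
If $z\in B(R,\cP)$ and $v\in V\setminus R$ satisfy $z(\cP_v)=k$, then promoting $v$ yields $z'\in B(R',\cP')$.
\end{proposition}

\begin{proof}
The components of $z'$ lie in $[0,1]$. The inequality for $\{v\}$ is trivial, and those for subsets of $R$ follow from Part~(2) of Lemma~\ref{lem:promotion}. For $\varnothing\neq S\subseteq R$, Part~(3) gives
\[
z'(\cP'[S\cup\{v\}])\le k(|S|-1)+k=k(|S\cup\{v\}|-1),
\]
with equality for $S=R$.
\end{proof}

\section{From cuts to path systems}
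\label{sec:start}

In this section we construct the starting point of the algorithm. Here and below, \emph{polynomial time} means polynomial in $k$ and in the encoding length of the input.

\begin{theorem}\label{thm:start}
Given a rational $x\in P_k$, one can compute in polynomial time a path system $(R,\cP)$ for which some $z\in B(R,\cP)$ satisfies
\begin{enumerate}
\item $\pi(z)\le(2-2/\tau)\,x$,
\item $z(\cP_v)\le b_v+k$ for all $v\in R$,
\item $z(\cP_v)\le k$ for all $v\in V\setminus R$.
\end{enumerate}
\end{theorem}

The proof relies on two classical results. \emph{Splitting off} two edges $uv$ and $vw$ at $v$ means replacing them by an edge $uw$, which is discarded if $u=w$. An \emph{$r$-arborescence} in a digraph is a spanning tree all of whose arcs are directed away from the node $r$.

\begin{theorem}[Lov\'asz~\cite{Lovasz}]\label{thm:lovasz}
Let $v$ be a non-isolated node of a loopless multigraph in which all degrees are even. Then two edges can be split off at $v$ without decreasing the maximum number of edge-disjoint paths between any two nodes different from $v$.
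\end{theorem}

\begin{theorem}[Edmonds~\cite{Edmonds}, see also {\cite[Chap.~52]{Schrijver}}]\label{thm:edmonds}
Suppose the arcs of a digraph with a node $r$ carry nonnegative capacities, and every nonempty node set not containing $r$ is entered by arcs of total capacity at least one. Then the capacity vector dominates a convex combination of incidence vectors of $r$-arborescences.
\end{theorem}

We first remove the non-terminals by splitting off, as Goemans and Bertsimas~\cite{GB} do in their proof of the factor $2-2/\tau$ for the problem without degree bounds.

\begin{lemma}\label{lem:split}
Given a rational $x\in P_k$, one can compute in polynomial time a path system $(T,\cQ)$ and weights $w\in\R_{\ge0}^{\cQ}$ with $\pi(w)\le x/k$ and $w(\cQ(S))\ge1$ for all $\varnothing\ne S\subsetneq T$.
\end{lemma}

\begin{proof}
We begin with existence. Choose a positive integer $M$ for which all numbers $Mx_e/k$ are even integers, and form the multigraph with $Mx_e/k$ copies of each edge $e$. All its degrees are even, and by Menger's theorem any two terminals are joined by $M$ edge-disjoint paths. We apply Theorem~\ref{thm:lovasz} at non-terminals until all of them are isolated. What remains is an $M$-edge-connected multigraph on $T$. Its edges represent pairwise edge-disjoint trails in the original multigraph whose inner nodes are non-terminals. Shortening each trail to a path with the same ends and giving that path weight $1/M$ yields $\cQ$ and $w$ as required.

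For the computation, consider the linear system that asks, for each unordered pair $\{s,t\}$ of terminals, for an $s$-$t$-flow of some value $\omega_{st}\ge0$ that avoids the other terminals, such that
\begin{itemize}
\item the flow on each edge $e$, summed over both directions and all pairs, is at most $x_e/k$, and
\item $\sum_{s\in S,\,t\in T\setminus S}\omega_{st}\ge1$ holds for all $\varnothing\ne S\subsetneq T$.
\end{itemize}
We have just shown that this system is feasible. The inequalities of the second kind can be separated by a minimum cut computation, so the ellipsoid method~\cite{GLS} finds a solution in polynomial time. We decompose each flow into at most $2|E|$ weighted paths and cycles and discard the cycles.
\end{proof}

Next we promote the heavily used nodes and pass to arborescences. Bounding the degrees of a tree by way of an orientation is a known device, see, e.g., Bang-Jensen, Thomass\'e, and Yeo~\cite{BTY}.

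\begin{proof}[Proof of Theorem~\ref{thm:start}]
Take $\cQ$ and $w$ from Lemma~\ref{lem:split}, and put $R=T$ and $u=(1-1/\tau)\,w$. Then we have $\pi(u)\le(1-1/\tau)\,x/k$ and
\begin{equation}\label{eq:rooted}
u(\cQ(S))+\frac{|S\cap T|}{\tau}\ge1\qquad\text{for all }\varnothing\ne S\subseteq R .
\end{equation}
As long as some $v\in V\setminus R$ has $u(\cQ_v)\ge1/2$, we promote it. This does not change $\pi(u)$. It also preserves~\eqref{eq:rooted}: for the set $\{v\}$ this follows from Remark~\ref{rem:promotion}, and for all other sets from Part~(1) of Lemma~\ref{lem:promotion}. We continue to write $(R,\cQ)$ and $u$ for the outcome, so that $u(\cQ_v)<1/2$ holds for all $v\in V\setminus R$. Let $\cP$ consist of $k$ copies of each member of $\cQ$. As promotions preserve the length, $(R,\cP)$ has been computed in polynomial time. It remains to exhibit $z$.

Form a digraph on $R$ and one new node $r$. It has an arc of capacity $1/\tau$ from $r$ to each terminal and, for each $P\in\cQ$, two opposite arcs of capacity $u_P$ between the ends of $P$. By~\eqref{eq:rooted} and Theorem~\ref{thm:edmonds}, the capacity vector dominates a convex combination $y$ of $r$-arborescences with positive coefficients. Each of these arborescences has at least one arc leaving $r$, while the arcs leaving $r$ have total capacity one. Hence each has exactly one such arc, and deleting $r$ turns it into a spanning tree on $R$.

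For $P\in\cQ$, let $\bar z_P$ be the sum of the values of $y$ on the two arcs belonging to $P$. Then $\bar z$ is a convex combination of incidence vectors of spanning trees on $R$, and $\bar z\le2u$. Define $z$ by giving each of the $k$ copies of $P$ the weight $\bar z_P$. We obtain $z\in B(R,\cP)$ and
\[
\pi(z)=k\,\pi(\bar z)\le2k\,\pi(u)\le(2-2/\tau)\,x .
\]
At a junction $v$, the values of $y$ sum to one on the entering arcs and to at most $u(\cQ_v)$ on the leaving arcs. By~\eqref{eq:degree} we have $u(\cQ_v)=\pi(u)(\delta(v))\le b_v/k$, and thus
\[
z(\cP_v)=k\,\bar z(\cQ_v)\le k\,(1+b_v/k)=b_v+k .
\]
For $v\in V\setminus R$ we have $z(\cP_v)\le2k\,u(\cQ_v)<k$.
\end{proof}

\section{Laminar bases and vertices}
\label{sec:vertices}

For $v\in V$ we set
\[
\beta_v=\max\{b_v,k\}+k ,
\]
and we call a junction $v$ of a path system $(R,\cP)$ \emph{crowded} if $|\cP_v|\ge\beta_v+2$. Let $Q(R,\cP)$ be the polytope of all $z\in B(R,\cP)$ with
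\begin{alignat}{2}
z(\cP_v)&\le\beta_v&\qquad&\text{for all crowded junctions }v,\label{eq:junction}\\
z(\cP_v)&\le k&&\text{for all }v\in V\setminus R.\label{eq:load}
\end{alignat}
The algorithm will rest on the following property of this polytope.

\begin{theorem}\label{thm:vertex}
Every vertex $z$ of $Q(R,\cP)$ satisfies at least one of the following:
\begin{enumerate}
\item We have $z_P=0$ for some $P\in\cP$.
\item We have $z(\cP_v)=k$ for some $v\in V\setminus R$.
\item All components of $z$ equal one, and no junction is crowded.
\end{enumerate}
\end{theorem}

If alternative~(2) fails, then the constraints~\eqref{eq:load} play no role at $z$. For $k=1$, what is left is the extreme point property that underlies the theorem of Singh and Lau~\cite{SL}. The counting below follows the proof of that property by Bansal, Khandekar, and Nagarajan~\cite{BKN}, and the uncrossing step is standard (see~\cite{LRS} for both). We include the details, as we need the statement for every $k$.

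For $z\in B(R,\cP)$, we call a nonempty set $S\subseteq R$ \emph{tight} if $z(\cP[S])=k(|S|-1)$. We put $I=\{P\in\cP:z_P=1\}$, and denote by $U\subseteq\R^{\cP}$ the linear span of the vectors $\chi(\cP[S])$ for tight $S$ and the unit vectors $\chi(\{P\})$ for $P\in I$.

\begin{lemma}\label{lem:dimension}
If all components of $z\in B(R,\cP)$ are positive, then $\dim U\le z(\cP)$.
\end{lemma}

\begin{proof}
Let $S$ and $L$ be tight sets with $S\cap L\neq\varnothing$. Componentwise, we have
\begin{equation}\label{eq:uncross}
\chi(\cP[S])+\chi(\cP[L])\le\chi(\cP[S\cap L])+\chi(\cP[S\cup L]) .
\end{equation}
The scalar product of $z$ with the left-hand side equals $k(|S|+|L|-2)$. By~\eqref{eq:B}, its scalar product with the right-hand side is at most that number. Hence $S\cap L$ and $S\cup L$ are tight, and, since $z$ is positive, \eqref{eq:uncross} holds with equality.

We say that two sets \emph{cross} if they meet and neither contains the other. A family is \emph{laminar} if no two of its members cross. Let $\cL$ be a maximal laminar family of tight sets, and let $U_0$ be the span of the vectors $\chi(\cP[L])$ with $L\in\cL$. We claim that $\chi(\cP[S])\in U_0$ holds for every tight $S$.

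Otherwise, choose a counterexample $S$ that crosses as few members of $\cL$ as possible. By maximality of $\cL$, it crosses some $L\in\cL$. Equality in~\eqref{eq:uncross} shows that $S\cap L$ or $S\cup L$ is a counterexample too. A set $L'\in\cL$ that crosses $S\cap L$ must be a subset of $L$, and then it crosses $S$. A set $L'\in\cL$ that crosses $S\cup L$ must contain $L$ or be disjoint from $L$, and in both cases it crosses $S$. Moreover, $L$ itself crosses neither $S\cap L$ nor $S\cup L$. Thus both sets cross fewer members of $\cL$ than $S$ does, a contradiction.

Consequently, there is a subfamily $\cL'\subseteq\cL$ such that the vectors $\chi(\cP[L])$ ($L\in\cL'$) and $\chi(\{P\})$ ($P\in I$) form a basis of $U$. For $L\in\cL'$, let $A_L$ arise from $\cP[L]$ by removing the members of $I$ and the families $\cP[L']$, where $L'$ runs through the maximal proper subsets of $L$ in $\cL'$. These sets $L'$ are pairwise disjoint. Therefore $\chi(A_L)$ equals $\chi(\cP[L])$ minus a sum of other basis vectors. It follows that $A_L$ is nonempty and that $z(A_L)$ is an integer, so $z(A_L)\ge1$. The families $A_L$ are disjoint from each other and from $I$, which yields
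\[
\dim U=|I|+|\cL'|\le z(I)+\sum_{L\in\cL'}z(A_L)\le z(\cP).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vertex}]
Suppose that (1) and (2) fail, and let $W$ be the set of crowded junctions. No nonnegativity constraint and no constraint~\eqref{eq:load} is active at $z$. Since $z$ is a vertex, $U$ and the vectors $\chi(\cP_v)$ ($v\in W$) together span $\R^{\cP}$.

For $v\in R$, define $m(v)=\sum_{P\in\cP_v}(1-z_P)\ge0$. For $v\in W$, \eqref{eq:junction} gives $m(v)\ge(\beta_v+2)-\beta_v=2$. Every member of $\cP$ contains exactly two junctions. Using Lemma~\ref{lem:dimension}, we thus find
\begin{equation}\label{eq:count}
|W|\le\frac12\sum_{v\in R}m(v)=|\cP|-z(\cP)\le|\cP|-\dim U\le|W| .
\end{equation}
So equality holds throughout.

Equality in the last step means that the vectors $\chi(\cP_v)$ ($v\in W$) are linearly independent modulo $U$. Equality in the first step implies $m(v)=0$ for all $v\in R\setminus W$. For these nodes we hence have $\cP_v\subseteq I$ and $\chi(\cP_v)\in U$. As $R$ is tight, $\chi(\cP)\in U$ holds as well, and therefore
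\[
\sum_{v\in W}\chi(\cP_v)=2\chi(\cP)-\sum_{v\in R\setminus W}\chi(\cP_v)\in U .
\]
By the linear independence, this forces $W=\varnothing$. Now~\eqref{eq:count} gives $z(\cP)=|\cP|$, so all components of $z$ equal one.
\end{proof}

\section{The rounding algorithm}
\label{sec:rounding}

The following theorem contains the upper bounds of both main results.

\begin{theorem}\label{thm:main}
Given a rational $x\in P_k$, one can compute in polynomial time a $k$-network $f$ with
\[
cf\le\Big(2-\frac2\tau\Big)\,cx
\qquad\text{and}\qquad
f(\delta(v))\le\max\{b_v,k\}+k+1\quad\text{for all }v\in V .
\]
For $k=1$, the vector $f$ is the incidence vector of a Steiner tree in which every node $v$ has degree at most $b_v+2$.
\end{theorem}

\begin{proof}
Call a path system $(R,\cP)$ \emph{admissible} if $Q(R,\cP)$ contains a point $z$ with $c\,\pi(z)\le(2-2/\tau)\,cx$. The system provided by Theorem~\ref{thm:start} is admissible, because $c\ge0$ and $b_v+k\le\beta_v$.

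Starting from that system, we repeat the following round. We compute a vertex $z$ of $Q(R,\cP)$ that minimizes $c\,\pi(z)$, and carry out the first of the three cases below that applies. By Theorem~\ref{thm:vertex}, one of them does.
\begin{description}
\item[Case 1:] We have $z_P=0$ for some $P\in\cP$. We delete $P$. No junction becomes crowded by this, so the restriction of $z$ shows that the new system is admissible.
\item[Case 2:] We have $z(\cP_v)=k$ for some $v\in V\setminus R$. We promote $v$. Proposition~\ref{prop:promotion} gives $z'\in B(R',\cP')$. By Remark~\ref{rem:promotion}, the cost is unchanged, an old junction is crowded afterwards if and only if it was crowded before, and the constraints at nodes other than $v$ remain satisfied. The new junction has $z'(\cP'_v)=2k\le\beta_v$. Thus the new system is admissible.
\item[Case 3:] All components of $z$ equal one, and no junction is crowded. We return $f=\pi(z)$.
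\end{description}

Each round of the first two kinds decreases the sum of $|V\setminus R|$ and the length of the system. Therefore the number of rounds and the number of members of $\cP$ are polynomially bounded. For each $s\in R$, the inequalities in~\eqref{eq:B} with $s\in S$ can be separated by minimizing the submodular function $S\mapsto k|S|-z(\cP[S])$ over the sets containing $s$. There are only polynomially many other constraints. So each round can be performed in polynomial time~\cite{GLS}.

Consider the final round. The vector $f$ is integral, and the bound on its cost follows from admissibility. By~\eqref{eq:degree}, a junction $v$ has $f(\delta(v))=|\cP_v|\le\beta_v+1$, because it is not crowded. Any other node has $f(\delta(v))=2z(\cP_v)\le2k\le\beta_v$.

For $\varnothing\neq S\subsetneq R$, the constraints~\eqref{eq:B} give
\begin{equation}\label{eq:connected}
\begin{split}
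|\cP(S)|&=|\cP|-|\cP[S]|-|\cP[R\setminus S]|\\
&\ge k(|R|-1)-k(|S|-1)-k(|R\setminus S|-1)=k .
\end{split}
\end{equation}
If $X\subseteq V$ separates $T$, then this applies to $S=X\cap R$, and every member of $\cP(S)$ has an edge in $\delta(X)$. Hence $f(\delta(X))\ge k$, and $f$ is a $k$-network.

Finally, let $k=1$. Since Case~2 did not apply, we have $|\cP_v|=z(\cP_v)<1$ for all $v\in V\setminus R$. So every member of $\cP$ is a single edge. There are $|R|-1$ members, and by~\eqref{eq:connected} they connect $R$. They thus form a tree with node set $R\supseteq T$. As $b_v\ge1$, the degree bound reads $b_v+2$.
\end{proof}

An optimal solution of the cut relaxation can be found in polynomial time, and every Steiner tree that respects the bounds gives a point of $P_1$. This yields the approximation guarantee.

\begin{corollary}
There is a polynomial time algorithm that, for every feasible instance of the bounded degree Steiner tree problem, returns a Steiner tree that costs at most $2-2/\tau$ times the optimum and has degree at most $b_v+2$ at every node $v$.
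\end{corollary}

Theorem~\ref{thm:main} also has a formulation without costs.

\begin{corollary}\label{cor:convex}
Let $x\in\R_{\ge0}^E$ be rational with $x(\delta(S))\ge1$ for all $S$ separating $T$. Then $(2-2/\tau)\,x$ dominates a convex combination of incidence vectors of Steiner trees, in each of which every node $v$ has degree at most $\lceil x(\delta(v))\rceil+2$.
\end{corollary}

\begin{proof}
The nodes with $x(\delta(v))=0$ are non-terminals, and we delete them. For the others we put $b_v=\lceil x(\delta(v))\rceil$. The vectors that dominate a convex combination of the trees in question form a rational polyhedron, which is nonempty by Theorem~\ref{thm:main}. If $(2-2/\tau)\,x$ were not in it, a separating hyperplane would give rational costs $c\ge0$ for which each of these trees costs more than $(2-2/\tau)\,cx$. This contradicts Theorem~\ref{thm:main}.
\end{proof}

For instance, suppose that any two terminals are joined by $\lambda$ edge-disjoint paths. Taking $x_e=1/\lambda$ for all $e$, we obtain a random Steiner tree that contains each edge with probability less than $2/\lambda$ and always has degrees at most $\lceil|\delta(v)|/\lambda\rceil+2$.

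\section{Tight examples}
\label{sec:tight}

The following lower bounds are known, and we include short proofs for completeness. They show that for $k=1$ Theorem~\ref{thm:main} describes the quality of the cut relaxation exactly.

\begin{proposition}\label{prop:tight}
The following hold:
\begin{enumerate}
\item For every $\tau\ge3$ there is an instance with $\tau$ terminals and a point $x\in P_1$ with $cx>0$ such that every Steiner tree costs at least $(2-2/\tau)\,cx$.
\item For every integer $d\ge1$ there is an instance with $b_v=d$ for all $v$ and $P_1\ne\varnothing$ in which every Steiner tree has a node of degree at least $d+2$.
\end{enumerate}
\end{proposition}

\begin{proof}
For Part~(1), take a cycle on $\tau$ terminals with all costs and bounds equal to one, and $x_e=1/2$ for all $e$. Then $cx=\tau/2$, while every Steiner tree costs $\tau-1$.

For Part~(2), all nodes will be terminals. A \emph{block} consists of two triangles $p_1p_2p_3$ and $q_1q_2q_3$ and two paths $p_1m_1q_1$ and $p_2m_2q_2$. Let $H$ consist of three blocks in cyclic order, where the node $q_3$ of each block is joined by an edge to the node $p_3$ of the next one. Put $x_e=1/4$ on the edges of the triangles and $x_e=1/2$ on all other edges. Then $x(\delta(v))=1$ holds for all $v$.

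Partition the edge set of $H$ into \emph{pieces}, each of which is a triangle or a single edge not lying in a triangle. A cut that meets a triangle contains exactly two of its edges, so every piece met by a cut contributes $1/2$ to its $x$-value. The graph $H$ stays connected when the edges of any one piece are removed. Hence every cut meets at least two pieces, and $x\in P_1$ for $d=1$.

Suppose that $H$ has a Hamiltonian path. Some block contains neither of its ends, so the path traverses all of that block between $p_3$ and $q_3$. In doing so it changes between the two triangles exactly twice, namely at $m_1$ and at $m_2$. This is impossible, as $p_3$ and $q_3$ lie in different triangles. Thus every spanning tree of $H$ has a node of degree at least three.

For general $d$, attach $d-1$ new leaves to every node of $H$ by edges with $x_e=1$. Then $x\in P_1$ holds for the bound $d$. Every spanning tree consists of all new edges and a spanning tree of $H$, so it has a node of degree at least $d+2$.
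\end{proof}

\section{Conclusion}
\label{sec:conclusion}

\paragraph*{\bf Steiner forests.}
The bound $b_v+3$ of~\cite{LS,LZ} also holds when several groups of terminals have to be connected separately. We have not improved it in that generality. A path serving one group may pass through a node that has spent almost all of its bound on another group. The constraint at such a node can become tight while the paths passing through it have total weight far below one, and then Proposition~\ref{prop:promotion} does not apply.

\paragraph*{\bf Violation one.}
Proposition~\ref{prop:tight} concerns the cut relaxation only. It does not exclude an algorithm that returns a Steiner tree with degrees at most $b_v+1$ and cost within a constant factor of the integral optimum. The analysis of such an algorithm would have to use more than the existence of a cheap point in $P_1$.

\paragraph*{\bf Higher connectivity.}
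For $k\ge2$ we do not know whether the additive term $k+1$ is best possible for $P_k$. Our networks may also use an edge several times, whereas the algorithm of Lau and Zhou can be required to use each edge at most once. It would be interesting to obtain the term $k+1$ under that restriction as well.

\begin{thebibliography}{99}

\bibitem{BTY} J.~Bang-Jensen, S.~Thomass\'e, and A.~Yeo, \emph{Small degree out-branchings}, J. Graph Theory 42 (2003), 297--307.

\bibitem{BKN} N.~Bansal, R.~Khandekar, and V.~Nagarajan, \emph{Additive guarantees for degree-bounded directed network design}, SIAM J. Comput. 39 (2009), 1413--1431.

\bibitem{Edmonds} J.~Edmonds, \emph{Optimum branchings}, J. Res. Nat. Bur. Standards 71B (1967), 233--240.

\bibitem{FR} M.~F\"urer and B.~Raghavachari, \emph{Approximating the minimum-degree Steiner tree to within one of optimal}, J. Algorithms 17 (1994), 409--423.

\bibitem{Goemans} M.~X. Goemans, \emph{Minimum bounded degree spanning trees}, Proc. 47th FOCS (2006), 273--282.

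\bibitem{GB} M.~X. Goemans and D.~J. Bertsimas, \emph{Survivable networks, linear programming relaxations and the parsimonious property}, Math. Program. 60 (1993), 145--166.

\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver, \emph{Geometric Algorithms and Combinatorial Optimization}, Springer, 1988.

\bibitem{Jain} K.~Jain, \emph{A factor 2 approximation algorithm for the generalized Steiner network problem}, Combinatorica 21 (2001), 39--60.

\bibitem{LNSS} L.~C. Lau, J.~Naor, M.~R. Salavatipour, and M.~Singh, \emph{Survivable network design with degree or order constraints}, SIAM J. Comput. 39 (2009), 1062--1087.

\bibitem{LRS} L.~C. Lau, R.~Ravi, and M.~Singh, \emph{Iterative Methods in Combinatorial Optimization}, Cambridge University Press, 2011.

\bibitem{LS} L.~C. Lau and M.~Singh, \emph{Additive approximation for bounded degree survivable network design}, SIAM J. Comput. 42 (2013), 2217--2242. Preliminary version in STOC 2008.

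\bibitem{LZ} L.~C. Lau and H.~Zhou, \emph{A unified algorithm for degree bounded survivable network design}, Math. Program. 154 (2015), 515--532.

\bibitem{LV} A.~Louis and N.~K. Vishnoi, \emph{Improved algorithm for degree bounded survivable network design problem}, Proc. 12th SWAT (2010), 408--419.

\bibitem{Lovasz} L.~Lov\'asz, \emph{On some connectivity properties of Eulerian graphs}, Acta Math. Acad. Sci. Hungar. 28 (1976), 129--138.

\bibitem{Schrijver} A.~Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003.

\bibitem{SL} M.~Singh and L.~C. Lau, \emph{Approximating minimum bounded degree spanning trees to within one of optimal}, J. ACM 62 (2015), Article~1. Preliminary version in STOC 2007.

\end{thebibliography}

\end{document}
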